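\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=6.5in,textheight=9in,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ind}{\mathbf 1}

\title[A short proof of the entropy obstruction]
{A short proof of the entropy obstruction to frame measures for
self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the equal-weight self-affine measure $\mu$ associated with a
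real expanding matrix and $N\ge2$ distinct digits in $\R^d$. Wang and
Tang recently showed that $\mu$ has no frame measure when the first
symbol has positive conditional entropy $H$ given the coded point.
We give a short proof of this theorem in full generality. We attach a
number $I(w)$ to each word $w$. A frame measure keeps $I(w)$ within a
bounded distance of $|w|H$, whereas a point of the attractor farthest
from the origin yields words of arbitrarily different lengths with the
same value of $I$. The proof needs neither ergodicity nor a geometric
estimate that is uniform in the level. For arbitrary weights $a_i$, the
same argument shows that a frame measure can exist only if
$H=\sum_i a_i\log(\max_k a_k/a_i)$.
\end{abstract}
\maketitle

\section{Introduction}

Given a Borel probability measure $\nu$ with compact support in $\R^d$
and a function $f\in L^2(\nu)$, put
\[
 \widehat{f\nu}(\lambda)
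 =\int f(x)\ee^{-2\pi i\langle\lambda,x\rangle}\,d\nu(x).
\]
Following Dutkay, Han and Weber \cite{DHW}, we say that a positive Borel
measure $\Gamma$ on $\R^d$ is a \emph{frame measure} for $\nu$, with
bounds $0<A\le C<\infty$, when
\begin{equation}\label{eq:frame}
 A\|f\|_{L^2(\nu)}^2
 \le\int|\widehat{f\nu}|^2\,d\Gamma
 \le C\|f\|_{L^2(\nu)}^2
 \qquad(f\in L^2(\nu)).
\end{equation}
If only the second inequality is required, $\Gamma$ is a \emph{Bessel
measure}. Fourier frames correspond to counting measures $\Gamma$.
In particular, $\nu$ has a frame measure if it is \emph{spectral}, that
is, if $L^2(\nu)$ has an orthonormal basis of exponentials.

A measure with a frame measure cannot distribute its mass too unevenly.
For absolutely continuous measures with Fourier frames, Lai \cite{Lai11}
showed that the density lies between two positive constants almost
everywhere on the set where it is nonzero. Dutkay and Lai
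\cite[Theorem~2.2]{DL} found a general principle behind this: the ratio
$C/A$ controls how the measure changes under translation. They deduced
that a self-affine measure with a common linear part and no overlap must
have equal weights if it has a frame measure \cite[Theorem~3.4]{DL}.
For spectral self-affine measures, Deng and Chen \cite{DC} obtained equal
weights and mutually singular first-level components with no separation
hypothesis.

Overlaps also obstruct frame measures. For equal weights, Z.~Wang and
Tang \cite{WT1} proved this on the line, in terms of conditional
entropy. W.-J. Wang \cite{Wang26} treated scalar contractions in $\R^d$,
and Wang and Tang \cite{WT2} then treated all expanding matrices.
Each of these proofs rests on a mass estimate for an extremal branch of
level $n$, with a constant independent of $n$, and on the ergodicity of
the shift. For a general matrix, the estimate is obtained from a
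direction that separates the digits uniformly at all scales, and this
direction is found by a Gaussian union bound
\cite[Lemmas~3.1 and~3.2]{WT2}. Birkhoff's theorem then supplies the
decay that contradicts the lower frame bound \cite[Lemma~2.1]{WT2}.

In this paper we prove the general theorem without the separating
direction, the uniform mass estimate, or ergodicity. The new step is to
apply the translation principle at two different levels and subtract.
The only geometric input left is that some point has a unique coding.

Let $M$ be a real $d\times d$ matrix whose eigenvalues all lie outside
the closed unit disc, and let $\mathscr D=\{d_0,\ldots,d_{N-1}\}$ be a
set of $N\ge2$ distinct vectors in $\R^d$, indexed by
$D_N=\{0,\ldots,N-1\}$. There is a unique Borel probability measure
$\mu=\mu_{M,\mathscr D}$ with
\begin{equation}\label{eq:ifs}
 \mu=\frac1N\sum_{i\in D_N}(S_i)_\#\mu,
 \qquad S_i(x)=M^{-1}(x+d_i),
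\end{equation}
where $S_\#\mu=\mu\circ S^{-1}$; see \cite{Hutchinson}. It is the law of
\begin{equation}\label{eq:coding}
 X=X(\omega)=\sum_{j\ge1}M^{-j}d_{\omega_j}
\end{equation}
when the symbols $\omega_j$ are independent and uniform on $D_N$.
The conditional entropy $H=H(\omega_1\mid X)$ is written out in
\eqref{eq:H}. The theorem to be proved is the following.

\begin{theorem}[{Wang and Tang \cite[Theorem~1.1]{WT2}}]\label{thm:main}
Suppose that $H(\omega_1\mid X)>0$. Then there is no frame measure for
$\mu_{M,\mathscr D}$.
\end{theorem}

For a word $w$ of length $n$, let $I(w)$ be the mean of
$-\log\PP(\omega_1\cdots\omega_n=w\mid X)$ over the sequences that begin
with $w$. The average of $I$ over level $n$ is $nH$. We show that frame
bounds $A,C$ force
\[
 \bigl|I(w)-|w|H\bigr|\le\log(C/A)\qquad\text{for every word }w.
\]
On the other hand, for each $n$ a uniquely coded point gives a word $w$
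of length $n$ and a word $u$ with $I(wu)=I(u)$. Subtracting gives
$nH\le2\log(C/A)$, so $H=0$. The length of $u$ cancels, which is why no
uniform estimate is needed.

We also recover the supercritical case, using a direct volume estimate
in place of the projection entropy formula of Feng and Hu \cite{FH}.

\begin{corollary}[{\cite[Corollary~1.2]{WT2}}]\label{cor:supercritical}
A frame measure for $\mu_{M,\mathscr D}$ can exist only when
$N\le|\det M|$.
\end{corollary}

The classification of the critical integer case in
\cite[Theorem~1.3]{WT2} is deduced there from Theorem~\ref{thm:main} and
lattice counting. We do not repeat that deduction. Instead, we record
what our proof gives when the weights are arbitrary.

\begin{theorem}\label{thm:weights}
Let $a_0,\ldots,a_{N-1}$ be positive numbers with sum one, and put
$a_*=\max_i a_i$. Let $\mu$ be the law of \eqref{eq:coding} when the
symbols are independent with $\PP(\omega_j=i)=a_i$. If $\mu$ has a frame
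measure, then
\[
 H(\omega_1\mid X)=\sum_{i\in D_N}a_i\log\frac{a_*}{a_i}.
\]
\end{theorem}

Thus, in the presence of a frame measure, the weights are equal if and
only if $H=0$. One implication is Theorem~\ref{thm:main}, and the other
contains \cite[Theorem~3.4]{DL}.

Section~\ref{sec:prelim} defines $I$ and computes its average.
Section~\ref{sec:obstruction} proves Theorem~\ref{thm:main}.
Section~\ref{sec:further}, which is not needed for that proof, contains
the proofs of Corollary~\ref{cor:supercritical} and
Theorem~\ref{thm:weights}.

\section{Preliminaries}\label{sec:prelim}

Words are finite and nonempty, $|w|$ is the length of $w$, and $wu$
denotes concatenation. We set $0\log0=0$. The abbreviation a.e.\ always
refers to $\mu$.

\subsection{Coding and branch densities}

Since $\|M^{-j}\|$ decays exponentially, the map $X$ is continuous on
$D_N^{\N}$. Its image $K$ is compact and $\mu(K)=1$. A \emph{coding} of
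$x\in K$ is a sequence $\omega$ with $X(\omega)=x$. For $w\in D_N^n$,
the map $S_w=S_{w_1}\circ\cdots\circ S_{w_n}$ has the form
$S_w(x)=M^{-n}x+t_w$, and $X(w\omega)=S_w(X(\omega))$. Hence $S_w(K)$
is the set of points having a coding that begins with $w$.

The branch measures $\mu_w=N^{-n}(S_w)_\#\mu$, $w\in D_N^n$, add up to
$\mu$. So $\mu_w$ has a Borel density $p_w:\R^d\to[0,1]$ with respect to
$\mu$. In other words,
\begin{equation}\label{eq:density}
 \int\varphi\,p_w\,d\mu=N^{-|w|}\int\varphi\circ S_w\,d\mu
\end{equation}
for every Borel function $\varphi$ that is bounded or takes values in
$[0,\infty]$. Because $(S_w)_\#\mu\ll\mu$, an identity that holds a.e.\
still holds a.e.\ after composition with $S_w$.

For Borel sets $B$ we have
$\mu_w(B)=\PP(X\in B,\ \omega_1\cdots\omega_n=w)$. Thus $p_w(X)$ is the
conditional probability of the prefix $w$ given $X$, and
\begin{equation}\label{eq:H}
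 H=H(\omega_1\mid X)=-\sum_{i\in D_N}\int p_i\log p_i\,d\mu.
\end{equation}

\subsection{The information of a word}

Put $q_w=p_w\circ S_w$ and
\begin{equation}\label{eq:I}
 I(w)=-\int\log q_w\,d\mu=-N^{|w|}\int p_w\log p_w\,d\mu.
\end{equation}
The two expressions agree by \eqref{eq:density}. The second shows that
$0\le I(w)<\infty$, so $q_w>0$ a.e. The next lemma is a form of the chain
rule for conditional entropy; compare \cite[Lemma~3.4]{WT1} and
\cite[Proposition~2.2]{WT2}.

\begin{lemma}\label{lem:chain}
For all words $w,u$,
\begin{equation}\label{eq:chain}
 I(wu)=I(u)-\int\log(q_w\circ S_u)\,d\mu.
\end{equation}
Moreover, $N^{-n}\sum_{|w|=n}I(w)=nH$ for every $n\ge1$.
\end{lemma}

\begin{proof}
For bounded Borel $\varphi$, two applications of \eqref{eq:density} give
\[
 \int\varphi\,(p_u\circ S_w^{-1})\,p_w\,d\mu
 =N^{-|w|}\int(\varphi\circ S_w)\,p_u\,d\mu
 =N^{-|wu|}\int\varphi\circ S_{wu}\,d\mu.
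\]
Hence $p_{wu}=(p_u\circ S_w^{-1})\,p_w$ a.e. Composing with $S_{wu}$, we
get $q_{wu}=q_u\,(q_w\circ S_u)$ a.e., and \eqref{eq:chain} follows.

For $n=1$, the last assertion follows from \eqref{eq:H} and
\eqref{eq:I}. Now average \eqref{eq:chain} over $w\in D_N$ and
$u\in D_N^n$. Since $N^{-n}\sum_{|u|=n}(S_u)_\#\mu=\mu$, the average of
$I$ at level $n+1$ exceeds its average at level $n$ by
$N^{-1}\sum_iI(i)=H$.
\end{proof}

\section{The entropy obstruction}\label{sec:obstruction}

\subsection{A point with a unique coding}

Extreme points are a familiar source of unique codings; see, for
example, \cite[Section~4]{HS}. The compactness argument in the second
half of the next proof was used for fixed points in
\cite[Proposition~3.9]{DL}.

\begin{lemma}\label{lem:extreme}
For every $n\ge1$, there are words $w,u$ with $|w|=n$ and $I(wu)=I(u)$.
\end{lemma}

\begin{proof}
Let $x=X(\eta)$ be a point of $K$ of largest Euclidean norm. Suppose that
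$x$ has another coding $\omega$, with $\omega_j\ne\eta_j$. Exchanging
the $j$th symbols of $\eta$ and $\omega$ gives codings of $x+z$ and
$x-z$, where $z=M^{-j}(d_{\omega_j}-d_{\eta_j})\ne0$. This is impossible,
since $\|x+z\|^2+\|x-z\|^2>2\|x\|^2$. So $\eta$ is the only coding of $x$.

Put $w=\eta_1\cdots\eta_n$. Then $x$ lies outside the compact set
\[
 F=\bigcup_{|v|=n,\ v\ne w}S_v(K).
\]
For $u=\eta_{n+1}\cdots\eta_{n+m}$, the set $S_{wu}(K)$ contains $x$, and
its diameter tends to zero as $m\to\infty$. Choose $m$ so large that it
misses $F$. Outside $F$ the measures $\mu$ and $\mu_w$ coincide, so
$p_w=1$ a.e.\ there. Therefore $q_w\circ S_u=p_w\circ S_{wu}=1$ a.e., and
\eqref{eq:chain} gives $I(wu)=I(u)$.
\end{proof}

\subsection{Comparison of branches}

The next lemma is an instance of the translation principle of
\cite[Theorem~2.2]{DL}. Its test functions appear in
\cite[Lemma~3.3]{WT1} and \cite[Proposition~3.3]{WT2} for one fixed set
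$E$, and in \cite[Proposition~2.3]{Wang26} for $E=K$. We let $E$ vary,
which makes the comparison pointwise.

\begin{lemma}\label{lem:comparison}
If $\mu$ has a frame measure with bounds $A,C$, then
$\bigl|I(w)-|w|H\bigr|\le\log(C/A)$ for every word $w$.
\end{lemma}

\begin{proof}
Fix $n\ge1$ and a Borel set $E$. For $w\in D_N^n$, put
$f_w=\ind_{S_w(E)}\,p_w$. By \eqref{eq:density},
\begin{equation}\label{eq:test}
 |\widehat{f_w\mu}(\lambda)|
 =N^{-n}\Bigl|\int_E\ee^{-2\pi i\langle\lambda,M^{-n}x\rangle}
   \,d\mu(x)\Bigr|,
 \qquad
 \|f_w\|_{L^2(\mu)}^2=N^{-n}\int_Eq_w\,d\mu.
\end{equation}
The first quantity does not depend on $w$. So \eqref{eq:frame} gives
$A\int_Eq_v\,d\mu\le C\int_Eq_w\,d\mu$ for all $v,w\in D_N^n$.
As $E$ is arbitrary, $Aq_v\le Cq_w$ a.e. Taking logarithms and
integrating, and then interchanging $v$ and $w$, we obtain
$|I(w)-I(v)|\le\log(C/A)$. Now average over $v\in D_N^n$ and use
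Lemma~\ref{lem:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mu$ has a frame measure with bounds $A,C$. Given $n\ge1$,
take $w,u$ from Lemma~\ref{lem:extreme}. Applying
Lemma~\ref{lem:comparison} to $wu$ and to $u$, we get
\[
 nH=\bigl(|wu|H-I(wu)\bigr)+\bigl(I(u)-|u|H\bigr)\le2\log(C/A).
\]
Since $n$ is arbitrary, $H=0$.
\end{proof}

\section{Consequences and unequal weights}\label{sec:further}

\subsection{Test functions for Bessel measures}

When $H>0$, the proof in \cite{WT2} also produces unit vectors
$g_n\in L^2(\mu)$, independent of $\Gamma$, such that
$\int|\widehat{g_n\mu}|^2\,d\Gamma\to0$ for every Bessel measure
$\Gamma$. Our argument gives such vectors too.

With $w,u$ as in Lemma~\ref{lem:extreme}, one of $I(wu)$ and $I(u)$
differs from the average at its level by at least $nH/2$. Hence there
are words $v,v'$ of equal length with $I(v')-I(v)\ge nH/2$, and the set
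$E=\{q_{v'}\le\ee^{-nH/2}q_v\}$ has positive measure. Form $f_v$ and
$f_{v'}$ with this $E$, and put $g_n=f_v/\|f_v\|_{L^2(\mu)}$. If $\Gamma$
has Bessel bound $C$, then \eqref{eq:test} yields
\[
 \int|\widehat{g_n\mu}|^2\,d\Gamma
 \le C\,\frac{\|f_{v'}\|_{L^2(\mu)}^2}{\|f_v\|_{L^2(\mu)}^2}
 \le C\ee^{-nH/2}.
\]

\subsection{The supercritical case}

The following bound is derived from \cite{FH} in
\cite[Proposition~2.4]{WT2}. We prove it directly, in the spirit of the
smoothing argument used on the line in \cite{WT1}.

\begin{proposition}\label{prop:determinant}
For the measure in \eqref{eq:ifs}, we have $H\ge\log(N/|\det M|)$.
\end{proposition}

\begin{proof}
Fix $h>H$. There are continuous functions $\phi_i:\R^d\to(0,1)$,
$i\in D_N$, with
\[
 \sum_i\phi_i=1,\qquad -\sum_i\int\log\phi_i\,d\mu_i<h.
\]
Indeed, the functions $(p_i+\delta)/\sum_k(p_k+\delta)$ satisfy both
conditions for small $\delta>0$. By bounded convergence, they still do
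when each $p_i$ is replaced by a late enough term of a sequence of
continuous $[0,1]$-valued functions converging to it a.e.

Define $\phi_{iw}=\phi_i\cdot(\phi_w\circ S_i^{-1})$ recursively, so that
$\sum_{|w|=n}\phi_w=1$ on $\R^d$, and put
\[
 G_n(z)=-N^{-n}\sum_{|w|=n}\int\log\phi_w(S_w(x+z))\,d\mu(x).
\]
For $|w|=n$ we have
\[
 \phi_{iw}(S_{iw}(x+z))
 =\phi_i\bigl(S_i(S_w(x)+M^{-n}z)\bigr)\,\phi_w(S_w(x+z)).
\]
Averaging as in Lemma~\ref{lem:chain} gives
$G_{n+1}(z)=G_n(z)+G_1(M^{-n}z)$. The function $G_1$ is continuous,
$G_1(0)<h$, and $M^{-n}\to0$. Hence $G_n\le nh+c$ on $Q=[0,1]^d$, with
$c$ independent of $n$.

All the sets $S_w(K+Q)\subset K+M^{-|w|}Q$ lie in one ball $B$, of volume
$V$ say. A change of variables and Jensen's inequality give
\begin{align*}
 V=\sum_{|w|=n}\int_B\phi_w(y)\,dy
 &\ge|\det M|^{-n}\sum_{|w|=n}\int_K\int_Q\phi_w(S_w(x+z))\,dz\,d\mu(x)\\
 &\ge\bigl(N/|\det M|\bigr)^n\ee^{-nh-c}.
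\end{align*}
Letting $n\to\infty$, we find $h\ge\log(N/|\det M|)$. Now let
$h\downarrow H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:supercritical}]
A frame measure forces $H=0$ by Theorem~\ref{thm:main}, and then
Proposition~\ref{prop:determinant} gives $N\le|\det M|$.
\end{proof}

\subsection{Unequal weights}

In this subsection $\mu$ is the weighted measure of
Theorem~\ref{thm:weights}. Put $a_w=a_{w_1}\cdots a_{w_n}$ and
$\mu_w=a_w(S_w)_\#\mu$. Define $p_w=d\mu_w/d\mu$, $q_w=p_w\circ S_w$ and
$I(w)=-\int\log q_w\,d\mu$ as before.

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Section~\ref{sec:prelim} remains valid with $a_w$ in place of
$N^{-|w|}$. Thus \eqref{eq:chain} is unchanged, and
$\sum_{|w|=n}a_wI(w)=nH$. The proof of Lemma~\ref{lem:extreme} does not
involve the weights. Put
\[
 J(w)=I(w)+\log a_w,\qquad
 \beta=H+\sum_ia_i\log a_i,\qquad L=\log(C/A),
\]
where $A,C$ are the frame bounds. Then $\sum_{|v|=n}a_vJ(v)=n\beta$.

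In the proof of Lemma~\ref{lem:comparison}, take
$f_w=a_w^{-1}\ind_{S_w(E)}\,p_w$. Again $|\widehat{f_w\mu}|$ is the same
for all $w\in D_N^n$, while
$\|f_w\|_{L^2(\mu)}^2=\int_E(q_w/a_w)\,d\mu$. So
$Aq_v/a_v\le Cq_w/a_w$ a.e., and hence $|J(w)-J(v)|\le L$, whenever
$|v|=|w|$. Averaging over $v$ with the weights $a_v$ gives
\[
 \bigl|J(w)-|w|\beta\bigr|\le L\qquad\text{for every word }w.
\]

Choose a word $v$ of length $n$ with $a_v=a_*^n$. Since $I(v)\ge0$, we
have $n\log a_*\le J(v)\le n\beta+L$. In the other direction, the words
$w,u$ of Lemma~\ref{lem:extreme} satisfy
\begin{equation}\label{eq:heavy}
 n\log a_*\ge\log a_w=J(wu)-J(u)\ge n\beta-2L.
\end{equation}
Letting $n\to\infty$ gives $\beta=\log a_*$, which is the assertion.
\end{proof}

\begin{example}\label{ex:biased}
Let $N=2$, and suppose that $\mu$ has a frame measure. Let a bar denote
the interchange of the symbols $0$ and $1$. The sum
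$X(\omega)+X(\bar\omega)$ is constant. So, for the sequence $\eta$ in the
proof of Lemma~\ref{lem:extreme}, the point $X(\bar\eta)$ also has a
unique coding. Hence \eqref{eq:heavy} holds for both
$w=\eta_1\cdots\eta_n$ and $\bar w$, each with a suitable $u$. Since
$\beta=\log a_*$, this gives
\[
 (a_0a_1)^n=a_wa_{\bar w}\ge(A/C)^4a_*^{2n}\qquad(n\ge1),
\]
and so $a_0=a_1$. In particular, a biased Bernoulli convolution has no
frame measure, whatever its contraction ratio.
\end{example}

Dutkay and Lai \cite{DL} left open whether a frame measure forces equal
weights when overlaps are allowed. For $N\ge3$,
Theorem~\ref{thm:weights} determines the conditional entropy of any
counterexample, but it does not show that none exists.

\end{document}
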